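\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\bl}{\bar\ell}
\newcommand{\step}{\smallskip\noindent$\bullet$\quad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Spectral determination of generic trivalent quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a metric graph with generic edge lengths is determined by its Laplace spectrum among all compact metric graphs. The theorem of Gutkin and Smilansky only compares it with other generic graphs, and the answer is negative as soon as it has a loop. We prove that a trivalent graph with rationally independent lengths has no isospectral partner at all if it is a tree, or if its core is cyclically 4-edge-connected and large enough. To this end, we deform an isospectral pair into a linear family of isospectral pairs. We then compare the first two Taylor coefficients of the secular functions at lengths which are no longer positive.
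\end{abstract}

\maketitle

\section{Introduction}

\subsection{Metric graphs and their spectra}

A compact metric graph $\G$ is a finite graph without isolated vertices in which each edge $e$ is identified with an interval $[0,\ell_e]$. Loops and multiple edges are allowed. Its Laplacian acts as $-d^2/dx^2$ on each edge, with the Kirchhoff conditions: functions are continuous, and their outgoing derivatives add up to zero at each vertex. When $\G$ is connected we list the eigenvalues, with multiplicities, as
\[
0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots
\]
Two graphs are \emph{isospectral} if they have the same eigenvalues with the same multiplicities. Vertices of degree two change neither the metric space nor the operator. We erase them, except for one vertex on a circle.

The basic uniqueness result is due to Gutkin and Smilansky \cite{GS}, see also Kurasov and Nowaczyk \cite{KN}.

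\begin{theoremA}
Let $\G$ and $\G'$ be isospectral connected metric graphs without loops, multiple edges or vertices of degree two. If the lengths of $\G$ are rationally independent, and so are those of $\G'$, then $\G$ and $\G'$ are isometric.
\end{theoremA}

This is often summarized by saying that almost every graph is determined by its spectrum. However, the assumption on $\G'$ cannot simply be dropped. Pistol \cite{Pi} observed that a loop of length $4a$ can be replaced, without changing the spectrum, by a loop of length $2a$ carrying two pendant edges of length $a$ at its far point. Thus a graph with a loop has an isospectral partner for \emph{every} choice of lengths.

This leaves open the following question. \emph{Is a graph with generic lengths determined by its spectrum among all compact metric graphs?} For compact hyperbolic surfaces, the corresponding statement is a theorem of Wolpert \cite{Wo}. For graphs, we are not aware of a positive answer for any combinatorial type which contains a cycle.

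\subsection{Main results}

We write $\G(\ell)$ for the graph $\G$ equipped with the lengths $\ell$. Our starting point is that an isospectral partner of a generic graph is never an accident.

\begin{proposition}\label{p:family}
Let $\G=\G(\ell^0)$ be connected, with rationally independent lengths, and let $\G'$ be isospectral to $\G$. Then $\G'$ is connected and has the same first Betti number. Moreover, there is a linear map $\ell\mapsto\ell'(\ell)$, sending $\ell^0$ to the lengths of $\G'$, such that $\G(\ell)$ and $\G'(\ell'(\ell))$ are isospectral for all $\ell$ close to $\ell^0$.
\end{proposition}

We say that $\G$ is \emph{trivalent} if all its vertices have degree $1$ or $3$, and \emph{cubic} if they all have degree $3$. Trivalent graphs are the generic combinatorial types, since a vertex of higher degree arises when an edge shrinks to a point. The \emph{core} of a connected graph with at least two independent cycles is obtained by removing the pendant trees and then erasing the vertices of degree two. A connected cubic graph is \emph{cyclically 4-edge-connected} if every edge cut of size at most three consists of the three edges at one vertex.

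The main theorem of the paper answers the question above for the following types.

\begin{theorem}\label{t:main}
There is an integer $n_0$ with the following property. Let $\G$ be a connected trivalent metric graph with rationally independent lengths. Assume that
\begin{enumerate}[\rm (i)]
\item either $\G$ is a tree,
\item or the core of $\G$ is cyclically 4-edge-connected and has at least $n_0$ vertices.
\end{enumerate}
Then every compact metric graph which is isospectral to $\G$ is isometric to $\G$.
\end{theorem}

Nothing is assumed about the second graph: its degrees, its number of leaves and the arithmetic of its lengths are arbitrary. Almost all labelled cubic graphs without triangles are cyclically 4-edge-connected \cite{Wor}, so the theorem applies to almost all of them, for almost all lengths.

Case (ii) follows from three more precise statements. The first one recovers the core up to a dilation.

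\begin{proposition}\label{p:core}
In the setting of Proposition \ref{p:family}, assume that the core $G$ of $\G$ is cubic, cyclically 4-edge-connected, and has more than six vertices. Then the core of $\G'$ is isomorphic to $G$. There is $t>0$ such that, for all $\ell$ close to $\ell^0$, this isomorphism maps the core of $\G(\ell)$ onto the core of $\G'(\ell'(\ell))$ and multiplies all lengths by $t$.
\end{proposition}

In Pistol's example the cycle shrinks by a factor $\frac12$ and the missing length goes into pendant edges. We have to rule out such a mechanism. A \emph{theta} is the union of three internally disjoint paths with the same two ends. We introduce the following condition on $G$.

\begin{itemize}
\item[$(\Theta)$] There are three vertex-disjoint thetas $\Theta_1,\Theta_2,\Theta_3$ and a set $S$ of vertices, containing $\Theta_2$ and disjoint from $\Theta_1\cup\Theta_3$, such that each edge leaving $S$ lies on a cycle which uses no edge of the three thetas.
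\end{itemize}

\begin{proposition}\label{p:scale}
In Proposition \ref{p:core}, if $G$ satisfies $(\Theta)$ then $t=1$.
\end{proposition}

\begin{proposition}\label{p:theta}
Every 3-edge-connected cubic graph with sufficiently many vertices satisfies $(\Theta)$.
\end{proposition}

The size of the core only serves to guarantee $(\Theta)$, which is easily checked on examples. For instance, the conclusion of Theorem \ref{t:main} holds when the core is a prism with at least $13$ rungs. Indeed, one can put the thetas on the rungs $1$--$3$, $9$--$11$ and $4$--$6$, and take for $S$ the vertices of the rungs $8$--$12$.

\subsection{Related literature on isospectral graphs}

Many isospectral graphs with rationally dependent lengths are known, see \cite{vB,GS,BPB,KM,Pi}. In the opposite direction, the interval is determined by its spectrum among all graphs, because it is the only minimizer of $\lambda_1$ for a given total length \cite{KNa}. Rueckriemen \cite{Ru} proved that isospectral families of \emph{leafless} graphs are finite. Leaves are also the main difficulty here. Periodic orbits bouncing on a pendant edge can cancel other orbits in the trace formula, so a short edge or a short cycle of $\G'$ need not leave any trace in the spectrum. We therefore do not use periodic orbits to reconstruct $\G'$.

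Instead we view the secular function as a function on a torus, restricted to a linear orbit. This point of view goes back to Barra and Gaspard \cite{BG}. For rationally dependent lengths the orbit only fills a subtorus, see for instance \cite[\S 3.2]{RR}. Alon \cite{Al} used the secular polynomial to compare the spectra of two graphs carrying the same list of rationally independent lengths. The leading Taylor coefficient of the secular function is essentially the determinant computed by Friedlander \cite{Fr}.

Proposition \ref{p:core} is related to the Torelli theorem of Caporaso and Viviani \cite{CV}, which recovers a 3-connected graph from a quadratic form on its lattice of cycles. The spectrum does not give us this lattice, and we only know a family of real quadratic forms. We replace the lattice by the canonical graph curve of Bayer and Eisenbud \cite{BE}. In their language, Lemma \ref{l:squares} below says that this curve is cut out by quadrics. We give a direct proof.

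\subsection{The case of other graphs}

We do not know whether loops are the only obstruction to the conclusion of Theorem \ref{t:main}. Our argument does not cover vertices of degree larger than three, small cores, or cores with other cuts of size at most three. For example, the edges of a triangle and the three edges leaving it span a three-dimensional space of linear forms on which Lemma \ref{l:squares} fails. The leading Taylor coefficient then no longer determines the core up to a dilation.

\subsection{Organization of the paper}

Section \ref{s:secular} deals with the secular function. It contains the proof of Proposition \ref{p:family} and a criterion for the lengths of $\G'$ to be rationally independent. Proposition \ref{p:core} is proved in Section \ref{s:core} from the leading Taylor coefficient, and Proposition \ref{p:scale} in Section \ref{s:scale} from the next one. Proposition \ref{p:theta} and Theorem \ref{t:main} are proved in Section \ref{s:proofs}.

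\subsection{Notation}

For a connected graph with vertex set $V$ and edge set $E$, we write $d_v$ for the degree of $v$, $\beta=|E|-|V|+1$ for the first Betti number and $L=\sum_e\ell_e$ for the total length. Each edge is oriented, from $e_-$ to $e_+$. The gradient of $\varphi\in\R^V$ is $d\varphi_e=\varphi(e_+)-\varphi(e_-)$.

The space $Z$ of \emph{currents} is the orthogonal complement of the gradients in $\R^E$. It has dimension $\beta$, and an oriented cycle is seen as a current with values in $\{0,\pm1\}$. We define $j_e\in Z^*$ by $j_e(c)=c_e$. Thus $\sum_e\alpha_ej_e=0$ if and only if $\alpha$ is a gradient. We set
\[
Q_\ell=\sum_{e\in E}\ell_e\,j_e^2 .
\]
In a basis of fundamental cycles, the matrix-tree theorem gives
\begin{equation}\label{e:tree}
\det Q_\ell=\sum_{T}\prod_{e\notin T}\ell_e,
\end{equation}
where $T$ runs over the spanning trees. For a tree this is $1$. Objects attached to $\G'$ carry a prime.

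\section{The secular function and isospectral families}\label{s:secular}

In this section we recall how the spectrum is encoded in a trigonometric polynomial, and we lift an isospectral pair to a linear family. We also isolate a constant $\kappa$ which controls the number of edges of $\G'$.

\subsection{The secular function}

Let $\G$ be connected. We denote by $M(k)$ the symmetric matrix of the quadratic form
\[
\varphi\in\R^V\longmapsto\sum_{e\in E}\frac{\big(\varphi(e_-)^2+\varphi(e_+)^2\big)\cos(k\ell_e)-2\varphi(e_-)\varphi(e_+)}{\sin(k\ell_e)},
\]
and we set
\[
F(k)=\det M(k)\prod_{e\in E}\sin(k\ell_e),\qquad w(\G)=2^{-|E|}\prod_{v\in V}d_v .
\]
The following facts are classical.

\begin{lemma}\label{l:secular}
We have $F(k)=\mathsf F(k\ell)$, where $\mathsf F$ is a trigonometric polynomial on $(\R/2\pi\mathbb Z)^E$ which does not depend on $\ell$. Moreover,
\begin{equation}\label{e:hadamard}
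F(k)=-L\,\det Q_\ell\;k^{\beta+1}\prod_{n\geq1}\Big(1-\frac{k^2}{\lambda_n}\Big),
\end{equation}
and $|F(iy)|\sim w(\G)e^{Ly}$ as $y\to+\infty$.
\end{lemma}

\begin{proof}
\step Consider the $2|E|$ directed edges. Let $R$ be the permutation matrix which reverses them, $N$ the incidence matrix between a directed edge and its origin, and $D=N^TN$ the matrix of degrees. Let $W$ be the diagonal matrix with entry $z_e=e^{ik\ell_e}$ on both directions of $e$. The bond scattering matrix $\Sigma=(2ND^{-1}N^T-I)R$ is orthogonal, so
\[
P(k)=\det(I-\Sigma W)
\]
has only real zeros. Its positive zeros, counted with multiplicities, are the $\sqrt{\lambda_n}$, $n\geq 1$, by \cite[Th.~3.7.1]{BK}.

On each edge, a $2\times2$ computation gives $\det(I+RW)=\prod_e(1-z_e^2)$ and $N^T(I-RW)(I+RW)^{-1}N=iM(k)$. With $\det(I-AB)=\det(I-BA)$, we get
\begin{equation}\label{e:PF}
P(k)=\frac{\det(iM(k))}{\det D}\prod_e(1-z_e^2)=\frac{i^{|V|-|E|}}{w(\G)}\,e^{ikL}F(k).
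\end{equation}
This gives the first assertion. It also gives the last one, since $P(iy)\to1$.

\step As $k\to0$, the quadratic form of $kM(k)$ is
\[
\sum_e\frac{(d\varphi_e)^2}{\ell_e}-\frac{k^2}3\sum_e\ell_e\big(\varphi(e_-)^2+\varphi(e_-)\varphi(e_+)+\varphi(e_+)^2\big)+O(k^4).
\]
All the cofactors of the first term are equal to $\det Q_\ell/\prod_e\ell_e$. Hence $\det(kM(k))\sim-k^2L\det Q_\ell/\prod_e\ell_e$, and $F(k)\sim-L\det Q_\ell\,k^{\beta+1}$. Finally, $k^{-\beta-1}F(k)$ is an even entire function of exponential type, so \eqref{e:hadamard} is its Hadamard factorization.
\end{proof}

\subsection{Deformation of an isospectral pair}

\begin{proof}[Proof of Proposition \ref{p:family}]
The graph $\G'$ is connected because $0$ is a simple eigenvalue. By \eqref{e:hadamard}, $F'(k)/F(k)$ is a positive multiple of $k^{\beta'-\beta}$. The behaviour on the imaginary axis forces $L'=L$, $\beta'=\beta$ and
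\begin{equation}\label{e:kappa}
F'=\kappa F,\qquad \kappa=\frac{w(\G')}{w(\G)}.
\end{equation}

Let $\Lambda\subset\R$ be the $\Q$-vector space spanned by the lengths of both graphs. Both sides of $F'=\kappa F$ are finite sums of exponentials $e^{ik\omega}$ with $\omega\in\Lambda$. For each $\omega$, the total coefficients of $e^{ik\omega}$ on the two sides agree. The identity therefore survives if we apply a $\Q$-linear map $\xi:\Lambda\to\R$ to all the lengths.

We complete $(\ell^0_e)_e$ into a basis of $\Lambda$ by adding elements $b_1,\dots,b_r$, and we fix an edge $e_0$ of $\G$. For $\ell\in\R^{E(\G)}$ we define $\xi_\ell$ by $\xi_\ell(\ell_e^0)=\ell_e$ and $\xi_\ell(b_i)=b_i\ell_{e_0}/\ell^0_{e_0}$. Let $\ell'(\ell)$ be the image of the lengths of $\G'$ under $\xi_\ell$. It is linear in $\ell$, it gives back the lengths of $\G'$ at $\ell^0$, and
\[
\mathsf F'\big(k\ell'(\ell)\big)=\kappa\,\mathsf F(k\ell)\qquad\text{for all $k$ and $\ell$}.
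\]
Near $\ell^0$ all lengths are positive, and we conclude with \eqref{e:hadamard}.
\end{proof}

From now on we write $Q'_\ell$ for $Q'_{\ell'(\ell)}$. Applying Lemma \ref{l:secular} along the family, we obtain
\begin{equation}\label{e:invariants}
L'(\ell)=L(\ell),\qquad \det Q'_\ell=\kappa\det Q_\ell .
\end{equation}
These are polynomial identities, so they hold for all $\ell\in\R^{E(\G)}$, whatever the signs.

\subsection{A bound on the number of edges}

\begin{lemma}\label{l:edges}
In Proposition \ref{p:family}, assume that $\G$ is trivalent without loops and that $\G'$ has no vertex of degree two. If $\kappa\geq1$, then the lengths of $\G'$ are rationally independent.
\end{lemma}

\begin{proof}
For any connected graph we have $\sum_v(d_v-1)=|E|+\beta-1$. Moreover $d\leq3^{(d-1)/2}$ for $d=1$ and for $d\geq3$, with equality for $d\in\{1,3\}$. Without vertices of degree two, this gives
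\[
w=2^{\beta-1}\prod_v\frac{d_v}{2^{d_v-1}}\leq2^{\beta-1}\Big(\frac34\Big)^{(|E|+\beta-1)/2},
\]
with equality for a trivalent graph. Since $w(\G')\geq w(\G)$, we get $|E(\G')|\leq|E(\G)|$.

On the other hand, $P'=P$ by \eqref{e:PF} and \eqref{e:kappa}. For an edge $e=uv$ of $\G$, the coefficient of the monomial $z_e^2$ in $P$ is $-(2/d_u-1)(2/d_v-1)\neq0$. The lengths of $\G$ being rationally independent, $2\ell_e^0$ is a frequency of $P$, hence of $P'$. So the lengths of $\G'$ span over $\Q$ a space of dimension at least $|E(\G)|$, and they must be independent.
\end{proof}

\section{Reconstruction of the core}\label{s:core}

This section is devoted to Proposition \ref{p:core}. We first describe the squares of linear forms which are combinations of the $j_e^2$. We then use the second identity in \eqref{e:invariants} to transfer this description to $\G'$.

Throughout, $G$ is cubic and cyclically 4-edge-connected, with $n>6$ vertices. It has $3\beta-3$ edges, and $n=2\beta-2$. It is 3-edge-connected, hence simple and 3-connected.

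\subsection{Squares of linear forms on currents}

By Menger's theorem, each edge of $G$ is the only common edge of two cycles. Evaluating the associated bilinear forms on these cycles, we see that the $j_e^2$ are linearly independent. We denote their span by $\mathcal S$. At each vertex $v$, the three forms $j_e$ satisfy a relation with coefficients $\pm1$ and are pairwise non-proportional. They span a plane $\Pi_v\subset Z(G)^*$.

\begin{lemma}\label{l:planes}
Let $u\neq v$. Then $\Pi_u\cap\Pi_v=\R j_e$ if $u$ and $v$ are joined by an edge $e$, and $\Pi_u\cap\Pi_v=\{0\}$ otherwise.
\end{lemma}

\begin{proof}
An element of the intersection gives a linear relation between the forms at $u$ and $v$, that is, a gradient $d\psi$ supported on the edges at $u$ and $v$. Since $G-\{u,v\}$ is connected, we may assume that $\psi$ vanishes there. The relation is then a combination of the vertex relations at $u$ and at $v$, and the claim follows.
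\end{proof}

\begin{lemma}\label{l:squares}
If $x\in Z(G)^*$ and $x^2\in\mathcal S$, then $x\in\Pi_v$ for some vertex $v$.
\end{lemma}

\begin{proof}
Write $x^2=\sum_ea_ej_e^2$ with $x\neq0$, and let $T=\{e:a_e\neq0\}$. It is enough to prove that $T$ is contained in the set of edges at one vertex $v$, since $x$ then vanishes on the common kernel of $\Pi_v$.

Let $\hat G$ be obtained by contracting each component of $G-T$ to a point. Its edge set is $T$, and its cuts are cuts of $G$. The restriction map $Z(G)\to Z(\hat G)$ is onto and $x$ vanishes on its kernel. We can thus see $x$ as a form on $Z(\hat G)$, with
\begin{equation}\label{e:bilinear}
x(c)\,x(\tilde c)=\sum_{e\in T}a_ec_e\tilde c_e\qquad\text{for all }c,\tilde c\in Z(\hat G).
\end{equation}

\step Let $\gamma$ be a cycle of $\hat G$ such that $\hat G-E(\gamma)$ contains a cycle. We claim that $\hat G-E(\gamma)$ contains a cycle $\delta$ with $x(\delta)\neq0$. We use Tutte's rerouting argument \cite{Tu}. Choose $\delta$, edge-disjoint from $\gamma$, so that the component $C_0$ of $\hat G-E(\delta)$ containing $\gamma$ has as many vertices as possible.

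Assume that $x(\delta)=0$. By \eqref{e:bilinear}, $(a_e\delta_e)_e$ is orthogonal to all currents, so it is a gradient $d\psi$. The function $\psi$ is constant on the components of $\hat G-E(\delta)$, and it takes different values at the two ends of each edge of $\delta$. Hence every edge of $\delta$ joins two different components, and there is a component $C_1\neq C_0$. Each component has at least three boundary edges, all in $\delta$, so it contains at least two vertices of $\delta$.

Take a shortest path in $C_1$ between two vertices of $\delta$. Its ends cut $\delta$ into two arcs, and one of these has an interior vertex $p\in C_0$. We replace this arc by the path. The new cycle uses no edge of $C_0$, and it does not use the edges of $\delta$ at $p$, which leave $C_0$. This contradicts the maximality of $C_0$ and proves the claim.

\step If $\hat G$ had two edge-disjoint cycles, two applications of the claim would give edge-disjoint cycles $\delta,\tilde\delta$ with $x(\delta)x(\tilde\delta)\neq0$. This contradicts \eqref{e:bilinear}, so there are no such cycles.

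\step Let $m$ be the number of vertices of $\hat G$. If $m=1$, then $T$ is a single edge. Otherwise all degrees in $\hat G$ are at least $3$. Let $g$ be the girth. The complement of a shortest cycle is a forest, so
\[
\tfrac32m\leq|T|\leq m-1+g .
\]
Hence $m\leq2g-2$, and equality requires that $\hat G$ be cubic. In particular $g\geq2$.

Conversely, we have $m\geq2g-2$. This is clear for $g=2$ and $g=3$. For $g=4$, two adjacent vertices have disjoint neighbourhoods. For $g\geq5$, the vertices of a shortest cycle have distinct neighbours outside of it, so that even $m\geq2g$. Therefore $\hat G$ is cubic and $m\in\{2,4,6\}$.

Each vertex of $\hat G$ is then a set of vertices of $G$ with three boundary edges. This set, or its complement, is a single vertex. If $m\geq4$ all these sets are single vertices and $n\leq6$, which is excluded. So $m=2$, and $T$ consists of the three edges at a vertex of $G$.
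\end{proof}

\subsection{Identification of the core}

For $\ell\in\R^{E(\G)}$ and $e\in E(G)$, let $\bl_e$ be the sum of the lengths of the edges of $\G$ which make up $e$. The map $\ell\mapsto\bl$ is linear and onto. We have $Z(\G)=Z(G)$ and $Q_\ell=\sum_{e\in E(G)}\bl_ej_e^2$. We use the same notation for the core $G'$ of $\G'$, whose lengths $\bl'_s(\ell)$ are linear in $\ell$.

\begin{proof}[Proof of Proposition \ref{p:core}]
\step The forms $Q_{\ell^0}$ and $Q'_{\ell^0}$ are positive definite. Let $h\in\R^{E(\G)}$, and apply \eqref{e:invariants} on the line $\ell^0+\R h$. It shows that the eigenvalues of $Q'_h$ relative to $Q'_{\ell^0}$ are those of $Q_h$ relative to $Q_{\ell^0}$. Hence $Q'_h=0$ if $\bar h=0$, and $Q'_h$ is the square of a linear form if $\bar h$ is a vector of the canonical basis. In other words,
\[
Q'_\ell=\sum_{e\in E(G)}\bl_e\,x_e^2\qquad\text{for some }x_e\in Z(G')^*.
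\]
We expand both determinants in \eqref{e:invariants} by the Cauchy--Binet formula. The families $(x_e)$ and $(j_e)$ have the same bases, and therefore the same dependent subsets.

\step We now show that these two families are projectively equivalent. This is an instance of the unique representability of regular matroids \cite{BL}. At each vertex $v$ of $G$ there is a relation $\sum_{e\ni v}r_{v,e}x_e=0$ with three non-zero coefficients. The space of all relations between the $x_e$ has dimension $|E(G)|-\beta=n-1$. So there is $\eta\in\R^{V(G)}\setminus\{0\}$ such that
\[
\eta_{e_-}r_{e_-,e}+\eta_{e_+}r_{e_+,e}=0\qquad\text{for all }e .
\]
By connectedness, no $\eta_v$ vanishes. The forms $y_e=\eta_{e_-}r_{e_-,e}\,x_e$ satisfy the vertex relations of $G$ and span $Z(G')^*$. Hence $c\mapsto(y_e(c))_e$ is an isomorphism from $Z(G')$ to $Z(G)$. We use it to identify these spaces, so that
\begin{equation}\label{e:two}
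\sum_{s\in E(G')}\bl'_s(\ell)\,(j'_s)^2=Q'_\ell=\sum_{e\in E(G)}\tau_e\,\bl_e\,j_e^2,\qquad \tau_e>0 .
\end{equation}

\step By \eqref{e:two}, the span of the $(j'_s)^2$ contains $\mathcal S$, which has dimension $3\beta-3$. But $G'$ has minimal degree at least $3$, so it has at most $3\beta-3$ edges, with equality only if it is cubic. Thus $G'$ is cubic with $n$ vertices, and the $(j'_s)^2$ form a basis of $\mathcal S$. In particular $G'$ has no bridge, hence no loop.

The three forms at a vertex $p$ of $G'$ span a plane $\Pi'_p$. Their squares span all the products of two elements of $\Pi'_p$, so $x^2\in\mathcal S$ for every $x\in\Pi'_p$. By Lemma \ref{l:squares}, $\Pi'_p$ is covered by the finitely many planes $\Pi_v$. It is therefore equal to one of them, say $\Pi_{v(p)}$.

Two vertices of $G'$ are incident to at least four edges, whose squares are independent, so they have different planes. Hence $p\mapsto v(p)$ is a bijection. If $s$ joins $p$ and $q$, then $j'_s\in\Pi_{v(p)}\cap\Pi_{v(q)}$. By Lemma \ref{l:planes}, $v(p)$ and $v(q)$ are joined by an edge $e(s)$, and $j'_s$ is proportional to $j_{e(s)}$. The map $s\mapsto e(s)$ is injective, hence bijective. This gives an isomorphism between $G'$ and $G$.

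\step Comparing the coefficients in \eqref{e:two}, we get $\bl'_s(\ell)=t_e\bl_e$ for $e=e(s)$, with constants $t_e>0$. By \eqref{e:tree} and \eqref{e:invariants}, we have $\prod_{e\notin T}t_e=\kappa$ for every spanning tree $T$ of $G$. Any two edges lie on a common cycle, so they are exchanged between two spanning trees which agree elsewhere. All the $t_e$ are thus equal to some $t>0$.
\end{proof}

For later use, we record that the last step gives
\begin{equation}\label{e:kt}
\kappa=t^\beta .
\end{equation}

\section{The dilation factor}\label{s:scale}

We keep the assumptions of Proposition \ref{p:core}. So far we know nothing about the pendant trees of $\G'$, except that their lengths and positions are linear in $\ell$. We compare the sums $\sum_n\lambda_n^{-1}$, which are rational functions of $\ell$, along their polar set. Then we evaluate the result at special lengths for which the unknown trees can be eliminated.

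\subsection{Effective resistance and the sum of inverse eigenvalues}

Let $g(x,y)$ be the kernel of the inverse of the Laplacian on functions with mean zero. The effective resistance is $r(x,y)=g(x,x)+g(y,y)-2g(x,y)$, see \cite{BF}. By integration,
\begin{equation}\label{e:resistance}
\iint_{\G\times\G}r(x,y)\,dx\,dy=2L\sum_{n\geq1}\frac1{\lambda_n}.
\end{equation}
For $\ell$ near $\ell^0$, the left-hand side is thus the same for $\G(\ell)$ and $\G'(\ell'(\ell))$.

We retract each graph onto its core, and we identify both cores with $G$, equipped with the lengths $\bl$. For $\G'$ this involves a dilation by $1/t$. The length measures are sent to measures $\mu_\ell$ and $\mu'_\ell$ on $G$. On a family $f=(f_e)_{e\in E(G)}$ of polynomials in one variable, they take the values
\begin{align*}
\mu_\ell(f)&=\sum_e\int_0^{\bl_e}f_e(y)\,dy+\sum_im_i(\ell)\,f_{e_i}\big(y_i(\ell)\big),\\
\mu'_\ell(f)&=t\sum_e\int_0^{\bl_e}f_e(y)\,dy+\sum_im'_i(\ell)\,f_{e'_i}\big(y'_i(\ell)\big).
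\end{align*}
Here $m_i$ is the total length of the $i$-th pendant tree, which is attached at the point $y_i$ of the edge $e_i$, and similarly for $\G'$. A tree attached at a vertex is assigned to one of the adjacent edges.

Since $m_i,y_i,m'_i,y'_i$ are linear forms, these formulas make sense for all $\ell\in\R^{E(\G)}$. By \eqref{e:invariants} we have $\mu_\ell(1)=\mu'_\ell(1)=L$. We set
\[
[f,h]_\ell=L\,\mu_\ell(fh)-\mu_\ell(f)\mu_\ell(h),\qquad
[f,h]'_\ell=L\,\mu'_\ell(fh)-\mu'_\ell(f)\mu'_\ell(h).
\]
Both brackets are unchanged if we add a constant to $f$ or to $h$.

We fix a spanning tree of $G$ and a root $o$. For $c\in Z(G)$, let $\varphi_c$ be the function on the vertices which vanishes at $o$ and has gradient $\bl_ec_e$ on the edges of this tree. We define the family $f^c$ by $f^c_e(y)=\varphi_c(e_-)+c_ey$.

\begin{lemma}\label{l:polar}
Let $\ell\in\R^{E(\G)}$. If the kernel of $Q_\ell$ is one-dimensional and spanned by $c$, then
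\[
t\,[f^c,f^c]'_\ell=[f^c,f^c]_\ell .
\]
\end{lemma}

\begin{proof}
Assume first that $\ell$ is close to $\ell^0$. For a point $p=(e,y)$ of $G$, let $\chi_p$ be the unit flow from $o$ to $p$ which follows the spanning tree up to $e_-$ and then the edge $e$. We have $f^c(p)=\int\chi_p\,c$. By Thomson's principle, the resistance in $G$ is
\[
r_G(p,q)=\min_{c\in Z(G)}\int(\chi_q-\chi_p+c)^2=\int(\chi_q-\chi_p)^2-Q_\ell^{-1}\big(c\mapsto f^c(q)-f^c(p)\big),
\]
where $Q_\ell^{-1}$ denotes the dual quadratic form on $Z(G)^*$.

The resistance between two points of $\G$ is the resistance between their retractions, plus their distance in the tree obtained by collapsing the core. The same holds in $\G'$, with $t\,r_G$ in place of $r_G$. Both this distance and $\int(\chi_q-\chi_p)^2$ are piecewise linear in the lengths and in the coordinates. As the order of the attachment points along each edge is fixed, their double integrals are polynomials in $\ell$.

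Consider the quadratic forms $B_\ell(c)=[f^c,f^c]_\ell$ and $B'_\ell(c)=[f^c,f^c]'_\ell$, whose coefficients are polynomials in $\ell$. Modulo polynomials, the left-hand side of \eqref{e:resistance} is $-2\tr(Q_\ell^{-1}B_\ell)$ for $\G$ and $-2t\tr(Q_\ell^{-1}B'_\ell)$ for $\G'$. So there is a polynomial $A$ such that
\[
\tr\big(\adj(Q_\ell)\,(tB'_\ell-B_\ell)\big)=A(\ell)\det Q_\ell .
\]
This identity extends to all $\ell$. When the kernel of $Q_\ell$ is $\R c$, the adjugate matrix is a non-zero multiple of $c\,c^T$, and the lemma follows.
\end{proof}

\subsection{Lengths of arbitrary sign}

We now parametrize lengths for which $Q_\ell$ is degenerate. For each $e\in E(G)$ we select one of the edges of $\G$ which make up $e$. Given $u\in\R^{E(G)}$, let $\iota(u)\in\R^{E(\G)}$ be equal to $u_e$ on the selected edge and to $0$ on all the other edges of $\G$. For $\ell=\iota(u)$ we have $\bl=u$ and $m_i(\ell)=0$, so that
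\begin{equation}\label{e:mu}
\mu_\ell(f)=\sum_e\int_0^{u_e}f_e(y)\,dy .
\end{equation}

\begin{lemma}\label{l:identity}
Let $\varphi\in\R^{V(G)}$ and $c\in Z(G)$ be such that $c_e\neq0$ whenever $d\varphi_e\neq0$. Set $u_e=d\varphi_e/c_e$ if $d\varphi_e\neq0$, and $u_e=0$ otherwise. Let $\ell=\iota(u)$ and $f_e(y)=\varphi(e_-)+c_ey$. Then
\[
t\,[f,f]'_\ell=[f,f]_\ell .
\]
\end{lemma}

\begin{proof}
\step Assume first that no $c_e$ vanishes. Since $u_ec_e=d\varphi_e$, the current $c$ lies in the kernel of $Q_\ell$, and $f=f^c+\varphi(o)$. By Lemma \ref{l:polar}, the identity holds for every $\varphi$ such that this kernel is one-dimensional. For fixed $c$, both sides are polynomials in $\varphi$, and the condition on the kernel is Zariski open. It is thus enough to exhibit one such $\varphi$.

Let $\tilde c\in Z(G)$. At a vertex $v$, denote by $c_1,c_2,c_3$ and $\tilde c_1,\tilde c_2,\tilde c_3$ the outgoing values of the two currents. Each triple has sum zero, so
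\[
Q_\ell(\tilde c)=-\sum_v\varphi(v)\sum_{i=1}^3\frac{\tilde c_i^2}{c_i}=\sum_v\varphi(v)\,\frac{(\tilde c_1c_2-\tilde c_2c_1)^2}{c_1c_2c_3}.
\]
For $\varphi(v)=c_1c_2c_3$ this is a sum of squares. It vanishes only if $\tilde c$ is proportional to $c$ at each vertex, hence on the whole of $G$. The kernel is then $\R c$.

\step In general, we keep $\varphi$ fixed and approximate $c$ by currents which vanish nowhere. This is possible because $G$ has no bridge. The corresponding $u$ and $f$ converge, and so do both sides of the identity.
\end{proof}

\subsection{Currents with disjoint supports}

\begin{proof}[Proof of Proposition \ref{p:scale}]
\step Let $\Theta_1,\Theta_2,\Theta_3$ and $S$ be given by $(\Theta)$. For $i\in\{1,2,3\}$, let $v_i$ be one of the two branch vertices of $\Theta_i$, and let $\varphi^i$ be its indicator function. The three edges of $G$ at $v_i$ belong to $\Theta_i$. Let $c^i$ be the current equal to $1$, $1$ and $-2$ along the three paths of $\Theta_i$, directed away from $v_i$.

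Let $\varphi^0$ be the indicator function of $S$. A generic combination of the cycles provided by $(\Theta)$ is a current $c^0$ which vanishes on the thetas and does not vanish on any edge leaving $S$.

The currents $c^0,\dots,c^3$ have disjoint supports, and $c^i_e\neq0$ whenever $d\varphi^i_e\neq0$. For non-zero $\sigma_0,\dots,\sigma_3$, we can therefore apply Lemma \ref{l:identity} to $\varphi=\sum_i\sigma_i\varphi^i$ and $c=\sum_i\sigma_ic^i$. The resulting $u$ and $\ell$ do not depend on the $\sigma_i$. Moreover $f=\sum_i\sigma_if^i$, where $f^i_e(y)=\varphi^i(e_-)+c^i_ey$. Identifying the coefficients of a quadratic form in $\sigma$, we obtain
\begin{equation}\label{e:pairs}
t\,[f^i,f^j]'_\ell=[f^i,f^j]_\ell\qquad\text{for }0\leq i,j\leq3 .
\end{equation}

\step Set $a_i=\mu_\ell(f^i)$ and $a'_i=\mu'_\ell(f^i)$. For $i\geq1$, the polynomial $f^i_e$ is zero unless $e$ belongs to $\Theta_i$. On $\Theta_i$, $u$ vanishes except on the three edges at $v_i$, where it equals $-1$, $-1$ and $\frac12$. By \eqref{e:mu}, $a_i$ is half the sum of these three numbers, so $a_i\neq0$. Replacing $c^1$ by $2c^1$ changes $L=\sum_eu_e$ and keeps $a_1\neq0$. We may therefore also assume that $L\neq0$.

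\step The polynomial $f^0_e$ is identically $0$ on the edges of $\Theta_1$ and identically $1$ on those of $\Theta_2$. Hence the products
\[
f^1f^2,\qquad f^1f^3,\qquad f^2f^3,\qquad f^0f^1,\qquad(f^0-1)f^2
\]
vanish identically on every edge. They are annihilated by $\mu_\ell$ and by $\mu'_\ell$, wherever the trees are attached.

For the first three products, \eqref{e:pairs} reads $t\,a'_ia'_j=a_ia_j$ for $1\leq i<j\leq3$. The three ratios $a'_i/a_i$ are thus equal to one number $\rho$, and $t\rho^2=1$. For the last two products, \eqref{e:pairs} then gives
\[
t\rho\,a'_0=a_0\qquad\text{and}\qquad t\rho\,(a'_0-L)=a_0-L .
\]
Subtracting, we find $t\rho=1$. Together with $t\rho^2=1$, this gives $\rho=1$ and $t=1$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

It remains to check condition $(\Theta)$ on large graphs and to put the pieces together.

\subsection{Separated thetas in large cubic graphs}

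In this paragraph $G$ is a 3-edge-connected cubic graph with $n\geq4$ vertices, so it is simple. All the implied constants are absolute. We begin with a standard ball-growing argument.

\begin{lemma}\label{l:small}
\begin{enumerate}[\rm (i)]
\item Every vertex of $G$ is at distance $O(\log n)$ from a theta with $O(\log n)$ vertices.
\item If $Y$ is a set of at most $n/100$ vertices, then $G-Y$ contains a theta with $O(\log n)$ vertices.
\item If $X$ is a set of edges, then $G-X$ has at most $2|X|$ bridges.
\end{enumerate}
\end{lemma}

\begin{proof}
\step Let $H$ be a non-empty subgraph of $G$ in which every set $U$ of vertices is incident to at least $\frac75|U|$ edges. Let $U_r$ be the ball of radius $r$ in $H$ around a given vertex. There is $r=O(\log n)$ such that $|U_{r+1}|\leq\frac{21}{20}|U_r|$. The subgraph induced on $U_{r+1}$ then has at least $\frac43|U_{r+1}|$ edges.

A breadth-first spanning tree of this subgraph has more than $\frac13|U_{r+1}|$ fundamental cycles, each with at least three vertices. Two of them must meet. Since degrees are at most three, they share an edge, and they meet along a path of the tree. Their union is a theta with $O(r)$ vertices.

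For $H=G$ this is (i). For (ii), we note that $G-Y$ has at least $\frac75n$ edges. As long as possible, we delete a set $U$ of vertices incident to fewer than $\frac75|U|$ edges. The ratio of edges to vertices stays at least $\frac75$, so we end up with a non-empty subgraph $H$ as above.

\step Let $b\geq1$ be the number of bridges of $G-X$. After deleting them too, we have at least $b+1$ components. Each one has at least three boundary edges in $G$, which are bridges of $G-X$ or belong to $X$. Hence $3(b+1)\leq2b+2|X|$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:theta}]
Let $\Theta_2$ be a theta with $O(\log n)$ vertices, and let $d$ be the largest distance from a vertex to $\Theta_2$. For a set $X$ of edges, we denote by $S(X)$ the set of vertices which can be reached from $\Theta_2$ by using only bridges of $G-X$. It contains the vertices of $\Theta_2$. An edge which leaves $S(X)$ and is not in $X$ lies on a cycle of $G-X$. Let $C$ be a large absolute constant.

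\step Assume that $d\geq C\log n$. We apply Lemma \ref{l:small}(i) at two vertices whose distances to $\Theta_2$ are $\lfloor d/2\rfloor$ and $d$. This gives disjoint thetas $\Theta_1$ and $\Theta_3$, with $O(\log n)$ vertices, at distance at least $d/3$ from $\Theta_2$. Let $X$ be the set of edges of the three thetas. If $C$ is large enough then $2|X|<d/3$. By Lemma \ref{l:small}(iii), $S=S(X)$ does not meet $\Theta_1\cup\Theta_3$. No edge of $X$ leaves $S$, so $(\Theta)$ holds.

\step Assume now that $d<C\log n$. Let $X=E(\Theta_2)$ and $S=S(X)$. By Lemma \ref{l:small}(iii), $|S|=O(\log n)$. In $G-X$, every vertex is still within distance $d$ of a vertex of $\Theta_2$. Each component of $G-X$ is thus covered by $O(\log n)$ balls of radius $d$, and it has diameter $O(\log^2n)$.

An edge leaving $S$ is not a bridge of $G-X$. Using a breadth-first tree rooted at one of its ends, we see that it lies on a cycle of $G-X$ of length $O(\log^2n)$. We choose one such cycle for each of these edges. Let $Y$ be the union of $S$ and of the vertices of these cycles. Then $|Y|=O(\log^3n)$. For large $n$, two applications of Lemma \ref{l:small}(ii) give disjoint thetas $\Theta_1$ and $\Theta_3$ in $G-Y$, and $(\Theta)$ holds again.
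\end{proof}

\subsection{Spectral determination}

\begin{proof}[Proof of Theorem \ref{t:main}]
We choose $n_0>6$ according to Proposition \ref{p:theta}. Let $\G'$ be isospectral to $\G$. By Proposition \ref{p:family}, it is connected and has the same Betti number. In particular it is not a circle, and we may assume that it has no vertex of degree two.

If $\G$ is a tree, so is $\G'$, and \eqref{e:invariants} gives $\kappa=1$. Otherwise, the core of $\G$ is cubic and satisfies $(\Theta)$. By Propositions \ref{p:core} and \ref{p:scale}, the two cores are isometric and $t=1$. By \eqref{e:kt}, we again have $\kappa=1$.

In both cases, neither graph has a loop or a multiple edge. By Lemma \ref{l:edges}, the lengths of $\G'$ are rationally independent. Theorem A now applies, and $\G'$ is isometric to $\G$.
\end{proof}

\end{document}
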